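# A short proof of the Alekseev–Brugger rigidity theorem for normalized subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a finite factor $M$ is generated by a subfactor $N$ and a representation of a higher-rank lattice $\Gamma$ that normalizes $N$. Assuming that conjugation by $\Gamma$ is ergodic on $M$, Alekseev and Brugger proved that $M=N\rtimes\Gamma$ or $[M:N]<\infty$. We give a short proof from classical facts: the Howe–Moore theorem, amenability of the minimal parabolic subgroup, and property (T). It uses neither character rigidity nor any factor theorem, and it does not need the ergodicity assumption.

## 1. Introduction

Throughout, $G$ is a connected simple real Lie group with trivial center and real rank at least $2$, and $\Gamma<G$ is a lattice.

**Theorem.** *Let $(M,\tau)$ be a finite factor and $N\subset M$ a subfactor. Let $\gamma\mapsto u_\gamma$ be a homomorphism from $\Gamma$ to the normalizer of $N$ in $U(M)$, such that $N$ and the $u_\gamma$ generate $M$. Then either $[M:N]<\infty$, or there is an isomorphism $N\rtimes\Gamma\to M$ which is the identity on $N$ and sends the canonical unitaries to the $u_\gamma$.*

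The main theorem of Alekseev and Brugger [AB, §4] is this statement with the additional hypothesis that $\gamma\mapsto\operatorname{Ad}u_\gamma$ acts ergodically on $M$.

### Previous results

The case $N=\mathbb C$ is character rigidity. It is due to Bekka [Be] for $\mathrm{PSL}_n(\mathbb Z)$ and to Peterson [Pe] in general. There are two established methods for arbitrary $\Gamma$.

The first is Peterson's, which identifies a von Neumann algebra of equivariant operator-valued functions on $G/P$. Alekseev and Brugger run this argument with coefficients in $N$. They then obtain finite index from results of Bannon–Marrakchi–Ozawa [BMO] and Popa [Po].

The second goes through the noncommutative Nevo–Zimmer theorem of Boutonnet and Houdayer [BH], later extended in [BBH]. Kalantar and Panagopoulos [KP] used it to show that every $\Gamma$-invariant von Neumann subalgebra of $L\Gamma$ comes from a normal subgroup. See also Chifan–Das [CD] for related results.

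One can also take character rigidity as an input and study $\gamma\mapsto\|E_N(u_\gamma)\|_2^2$, as discussed in [AB, §5]. That route leaves the main difficulty inside the quoted case $N=\mathbb C$. The proof below includes this case.

### What is new

We reduce the higher-rank part of the theorem to a linear statement about Hilbert-space-valued functions on $G/P$ (Proposition 2). It is proved by pairing a norm-convergent sequence with a weakly convergent one. The reduction works because a state $\phi$ extending $\tau$ gives functionals $m\mapsto\phi(mx)$ and $m\mapsto\phi(xm)$ that are bounded on $L^2(M)$.

| Ingredient of the proof in [AB] | Replacement here |
|---|---|
| The algebra of equivariant functions $G/P\to B(L^2M)$, with essential ranges and operator cluster points | Two functions $G/P\to L^2(M)$ |
| The contraction lemma [Pe, Lemma 4.3] | Dominated convergence (Lemma 1) |
| The averaging lemma [Pe, Lemma 3.2] and approximate commutator computations | One application of Howe–Moore to an exact identity (Proposition 2) |
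| Ergodicity on $G/P$ of nontrivial normal subgroups of $\Gamma$ | Simplicity of $G$ (Corollary 3) |
| The analysis of $N'\cap M$ through [BMO], and Popa's theorem on coamenable corigid inclusions | Property (T) and the shortest vector of a convex set (§4, Step 3) |

Several ideas are borrowed. Playing amenability against property (T), and contracting $G/P$ along a wall of the Weyl chamber, are ideas of Margulis [Ma, Ch. IV]. Averaging the conjugates of an element of nonzero trace during the contraction is Peterson's idea. Equivariant positive maps into $L^\infty(G/P)$ are central to [BBHP], and our construction of one is the usual Furstenberg–Zimmer argument [Zi, §4.3]. The passage from an invariant state to an invariant vector is the standard Day–Connes argument, also used in [KP].

## 2. Notation and classical facts

Fix an Iwasawa decomposition $G=KAV$, with restricted root spaces $\mathfrak g_\beta$ and set of simple roots $\Delta$. Put
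$$P=Z_K(A)AV,\qquad B=G/P,\qquad o=eP.$$
The group $K$ acts transitively on the compact manifold $B$. Let $\nu$ be the $K$-invariant probability measure on $B$. We identify $L^\infty(B)$ with the right-$P$-invariant elements of $L^\infty(G)$.

For a function $f$ on $G$ or $B$, write $\sigma_gf=f(g^{-1}\,\cdot\,)$. If $H$ is a separable Hilbert space, $\sigma$ is a strongly continuous representation of $G$ on $L^2(B;H)$. It is not unitary, but $\|\sigma_g\|$ is bounded on compact sets. Inner products are linear in the first variable.

Fix a Borel set $Q$ with $G=\bigsqcup_{\gamma\in\Gamma}\gamma Q$, and normalize Haar measure so that $Q$ has measure $1$.

Besides elementary functional analysis, we use only the following facts.

**(A) Structure theory** [Kn, Chs. VII–VIII]. The map $Y\mapsto\exp(Y)o$ is a homeomorphism from $\bar{\mathfrak v}=\bigoplus_{\beta>0}\mathfrak g_{-\beta}$ onto an open conull set $\Omega\subset B$. The only closed subgroup of $G$ containing $P$ and all $\exp\mathfrak g_{-\alpha}$, $\alpha\in\Delta$, is $G$.

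**(B) Amenability of $P$** [Zi, §4.1]. Every continuous affine action of $P$ on a nonempty compact convex subset of a locally convex space has a fixed point.

**(C) Howe–Moore** [HM]. If $U$ is a continuous unitary representation of $G$ and $g_n\to\infty$, then $U(g_n)$ converges weakly to the projection onto the $G$-invariant vectors.

**(D) Property (T)** [BHV, Ch. 1]. A unitary representation of $\Gamma$ with almost invariant unit vectors has a nonzero invariant vector.

**(E) The basic construction** [Jo, AP]. Let $J$ be the canonical conjugation on $L^2(M)$, and $e_N$ the projection onto $L^2(N)$. The algebra $\mathcal M=(JNJ)'$ is generated by $M$ and $e_N$. It has a unique faithful normal semifinite trace with $\operatorname{Tr}(xe_Ny)=\tau(xy)$ for $x,y\in M$, and $\operatorname{Tr}(1)=[M:N]$. As in any semifinite algebra, positive elements $h,h'\in L^1(\mathcal M,\operatorname{Tr})$ satisfy the Powers–Størmer inequality
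$$\|h^{1/2}-h'^{1/2}\|_2^2\le\|h-h'\|_1 .$$

## 3. Functions on $G/P$

This section involves no operator algebras.

For $\alpha\in\Delta$, let $a_\alpha=\exp X\in A$, where $\alpha(X)=0$ and all other simple roots take the value $1$ on $X$. Since the rank is at least $2$, we have $X\ne0$, so $a_\alpha^n\to\infty$.

The operator $\operatorname{Ad}(a_\alpha^n)$ multiplies $\mathfrak g_{-\beta}$ by $e^{-n\beta(X)}$. Hence it converges on $\bar{\mathfrak v}$ to a linear projection that fixes $\mathfrak g_{-\alpha}$. Since $a_\alpha^n\exp(Y)o=\exp(\operatorname{Ad}(a_\alpha^n)Y)o$, the limit
$$r_\alpha(b)=\lim_{n\to\infty} a_\alpha^nb\qquad(b\in\Omega)$$
exists and is continuous on $\Omega$. The map $r_\alpha$ fixes every point of $\exp(\mathfrak g_{-\alpha})o$.

Fix a left-$K$-invariant probability measure $\mu$ on $G$ equivalent to Haar measure. For every $b\in B$, the image of $\mu$ under $g\mapsto gb$ is $K$-invariant, so it equals $\nu$. Thus, for $H$ separable and $F\in\mathcal H:=L^2(B;H)$,
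$$\int_G\|F(gb)\|^2\,d\mu(g)=\|F\|^2\qquad\text{for every }b\in B.\tag{1}$$
In particular, the formula
$$F^\alpha_g(b)=F(g\,r_\alpha(b))$$
defines an element $g\mapsto F_g^\alpha$ of $L^2(G,\mu;\mathcal H)$, independent of the Borel representative of $F$.

**Lemma 1.** *Let $F\in\mathcal H$.*

*(a) For each $\alpha\in\Delta$, we have $\int_G\|\sigma_{ga_\alpha^n}^{-1}F-F_g^\alpha\|^2\,d\mu(g)\to0$.*

*(b) If, for every $\alpha\in\Delta$ and almost every $g$, the function $F_g^\alpha$ is essentially constant on $B$, then so is $F$.*

*Proof.* For $b\in B$, let $\widehat F(b)\in L^2(G,\mu;H)$ be the function $g\mapsto F(gb)$. If $F$ is continuous, so is $\widehat F$. By (1) and density of the continuous functions, $\widehat F$ is in general a uniform limit of continuous maps. So $\widehat F$ is always continuous.

(a) By Fubini's theorem the integral equals
$$\int_\Omega\|\widehat F(a_\alpha^nb)-\widehat F(r_\alpha(b))\|^2\,d\nu(b).$$
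This tends to $0$ by dominated convergence.

(b) By Fubini's theorem, $\widehat F\circ r_\alpha$ is essentially constant on $\Omega$. Being continuous, it is constant. Hence $\widehat F(ho)=\widehat F(o)$ for all $h\in\exp\mathfrak g_{-\alpha}$.

The closed set $\{h\in G:\widehat F(ho)=\widehat F(o)\}$ is a subgroup, since it is the stabilizer of the class of $g\mapsto F(go)$ under right translation. It also contains $P$, so by (A) it is $G$. Thus $F$ is essentially constant. ∎

Let $\rho$ be a unitary representation of $\Gamma$ on $H$, and let $p$ be the projection onto its invariant vectors. Both act pointwise on $\mathcal H$, where they commute with $\sigma$.

**Proposition 2.** *Let $F\in\mathcal H$, and let $W\subset\mathcal H$ be a closed subspace containing $\rho(\gamma)\sigma_\gamma F$ for all $\gamma\in\Gamma$. Then, for every $\alpha\in\Delta$ and almost every $g\in G$,*
$$\sigma_k\,pF_g^\alpha\in W\qquad\text{for all }k\in G.$$

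*Proof.* Write $a=a_\alpha$. Take $\lambda\in W^\perp$ and a relatively compact open set $D\subset G$ whose translates $\gamma D$, $\gamma\in\Gamma$, are pairwise disjoint. Define a bounded measurable function $\Theta:G\to\mathcal H$ by
$$\Theta(\gamma k)=\rho(\gamma)\sigma_k^*\lambda\quad(\gamma\in\Gamma,\ k\in D),\qquad\Theta=0\ \text{ off }\Gamma D.$$
For $g=\gamma k$ with $k\in D$, we have
$$\langle\sigma_g^{-1}F,\Theta(g)\rangle=\langle\rho(\gamma^{-1})\sigma_{\gamma^{-1}}F,\lambda\rangle=0.$$
The left side also vanishes off $\Gamma D$. Replacing $g$ by $ga^n$ gives
$$\langle\sigma_{ga^n}^{-1}F,\ \Theta(ga^n)\rangle=0\qquad(g\in G,\ n\ge1).\tag{2}$$

Regard both entries in (2) as functions of $g$. By Lemma 1(a), the first converges to $F_g^\alpha$ in the norm of $L^2(G,\mu;\mathcal H)$.

For the second, note that $\Theta(\gamma g)=\rho(\gamma)\Theta(g)$. So $\Theta$ is a vector in the unitary representation of $G$ induced from $(\rho,\mathcal H)$, in which $G$ acts by right translation. The $G$-invariant vectors there are the constant functions with values in $p\mathcal H$. The projection of $\Theta$ onto them is the constant
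$$\theta=\int_Qp\,\Theta(g)\,dg=\int_Dp\,\sigma_k^*\lambda\,dk.$$
By (C), $\Theta(\,\cdot\,a^n)\to\theta$ weakly in $L^2(\gamma Q;\mathcal H)$ for each $\gamma\in\Gamma$. These functions are uniformly bounded, so the convergence holds against every element of $L^1(G;\mathcal H)$. In particular it holds weakly in $L^2(G,\mu;\mathcal H)$.

We may therefore integrate (2) against $\mu$ over an arbitrary Borel set and pass to the limit. It follows that, for almost every $g$,
$$0=\langle F_g^\alpha,\theta\rangle=\int_D\langle\sigma_k\,pF_g^\alpha,\lambda\rangle\,dk.$$
Let $\lambda$ run through a countable dense subset of $W^\perp$, and let $D$ run through a countable base of $G$ consisting of sets as above. For almost every $g$, all these integrals vanish. The integrands are continuous in $k$, so they vanish identically. Hence $\sigma_k\,pF_g^\alpha\in W$ for all $k$. ∎

**Corollary 3.** *Let $\rho$ be a unitary representation of $\Gamma$ on a Hilbert space $H$, with projection $p$ onto its invariant vectors. Let $\xi\in H$ and $s\in G\setminus\{e\}$. Suppose that bounded linear maps $T_1,T_2:H\to L^\infty(B)$ satisfy*
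$$T_1\rho(\gamma)\xi=\sigma_{\gamma s\gamma^{-1}}\,T_2\rho(\gamma)\xi\qquad(\gamma\in\Gamma).\tag{3}$$
*Then $T_2p\xi$ is constant.*

*Proof.* The closed span of $\rho(\Gamma)\xi$ is invariant and contains $p\xi$. Restricting to it, we may assume that $H$ is separable.

There are bounded measurable functions $F_i:B\to H$ with $T_i\eta=\langle\eta,F_i(\cdot)\rangle$. Indeed, let $(\eta_j)$ be an orthonormal basis. Testing $T_i$ on the countably many finite combinations of the $\eta_j$ with complex rational coefficients gives $\sum_j|T_i\eta_j|^2\le\|T_i\|^2$ almost everywhere. Take $F_i=\sum_j\overline{T_i\eta_j}\,\eta_j$.

Consider the closed subspace
$$W=\{(E_1,E_2)\in L^2(B;H\oplus H):\ \langle\xi,E_1(\cdot)\rangle=\sigma_s\langle\xi,E_2(\cdot)\rangle\}.$$
Since
$$\langle\xi,\rho(\gamma^{-1})\sigma_{\gamma^{-1}}F_i(\cdot)\rangle=\sigma_\gamma^{-1}T_i\rho(\gamma)\xi,$$
equation (3) says exactly that Proposition 2 applies to $\rho\oplus\rho$, $F=(F_1,F_2)$ and $W$.

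Put $f_i=T_ip\xi=\langle\xi,pF_i(\cdot)\rangle$. By the proposition, for every $\alpha$ and almost every $g$, the functions $h_i=(f_i)^\alpha_g$ satisfy $\sigma_kh_1=\sigma_s\sigma_kh_2$ for all $k\in G$. In other words, $h_1=\sigma_th_2$ for every conjugate $t$ of $s$ in $G$.

So $h_2$ is fixed by $t^{-1}t'$ for any two such conjugates $t,t'$. These elements generate a normal subgroup of $G$, which is nontrivial because $s$ is not central. By simplicity, $h_2$ is $G$-invariant, hence constant. By Lemma 1(b), $f_2$ is constant. ∎

## 4. Proof of the theorem

The cosets $u_\gamma N=Nu_\gamma$ span a weakly dense $*$-subalgebra of $M$. Suppose first that $\tau$ vanishes on $u_\gamma N$ for all $\gamma\ne e$. Then the natural $*$-homomorphism from the algebraic crossed product onto this subalgebra preserves the traces. It therefore extends to an isomorphism $N\rtimes\Gamma\to M$.

From now on, assume instead that
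$$\tau(v)\neq0\quad\text{for some } s\in\Gamma\setminus\{e\}\text{ and }v\in u_sN.$$
With $\mathcal M$ and $\operatorname{Tr}$ as in (E), we show that $\operatorname{Tr}(1)<\infty$.

### Step 1. An equivariant map $\Phi:\mathcal M\to L^\infty(B)$

Let $\mathcal C$ be the set of positive linear maps $\Phi:\mathcal M\to L^\infty(G)$ such that
$$\Phi(m)=\tau(m)1,\qquad\Phi(nx)=\Phi(xn),\qquad\Phi(u_\gamma xu_\gamma^*)=\sigma_\gamma\Phi(x)$$
for all $m\in M$, $n\in N$, $x\in\mathcal M$ and $\gamma\in\Gamma$. It is convex, and compact in the topology of pointwise weak\* convergence.

To see that $\mathcal C$ is nonempty, consider the state $\omega(x)=\langle x\hat1,\hat1\rangle$ on $\mathcal M$. It extends $\tau$. Since $x$ commutes with $JNJ$,
$$\omega(xn)=\langle xJn^*J\hat1,\hat1\rangle=\langle x\hat1,JnJ\hat1\rangle=\langle x\hat1,n^*\hat1\rangle=\omega(nx).$$
Let $\Phi_0(x)$ be the function equal to $\omega(u_\gamma^*xu_\gamma)$ on $\gamma Q$. As the $u_\gamma$ normalize $N$, we have $\Phi_0\in\mathcal C$.

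The group $P$ acts continuously and affinely on $\mathcal C$ through right translation on $L^\infty(G)$. By (B) there is a fixed point $\Phi$, and it takes values in $L^\infty(B)$.

We record two properties of $\Phi$. For $w=u_\gamma n$ we have $\Phi(wx)=\sigma_\gamma\Phi(nxu_\gamma)=\sigma_\gamma\Phi(xu_\gamma n)$. That is,
$$\Phi(wx)=\sigma_\gamma\Phi(xw)\qquad(w\in u_\gamma N,\ x\in\mathcal M).\tag{4}$$
Next, composing $\Phi$ with any character of $L^\infty(B)$ gives a state extending $\tau$. So the Cauchy–Schwarz inequality yields
$$\|\Phi(mx)\|_\infty,\ \|\Phi(xm)\|_\infty\le\|x\|\,\|m\|_2\qquad(m\in M,\ x\in\mathcal M).\tag{5}$$

### Step 2. The map $\Phi$ is scalar-valued

Let $\rho$ be the representation of $\Gamma$ on $L^2(M)$ by conjugation, and let $c=pv$ be the projection of $v$ onto its invariant vectors. Then $c$ lies in the $\|\cdot\|_2$-closed convex hull of the $u_\gamma vu_\gamma^*$. So $c\in M$ and $\tau(c)=\tau(v)\ne0$.

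Fix $x\in\mathcal M$. By (5), the maps $T_1m=\Phi(mx)$ and $T_2m=\Phi(xm)$ extend to bounded maps $L^2(M)\to L^\infty(B)$. Since $\rho(\gamma)v\in u_{\gamma s\gamma^{-1}}N$, equation (4) gives (3) with $\xi=v$. By Corollary 3,
$$\Phi(xc)\text{ is constant for every }x\in\mathcal M.$$
Under the ergodicity hypothesis of [AB], $c$ is a nonzero scalar, and this step is finished.

In general, put
$$I=\{m\in M:\Phi(\mathcal Mm)\subset\mathbb C1\}.$$
This is a left ideal of $M$. It is $\|\cdot\|_2$-closed in $M$ by (5), and $Iu_\gamma N\subset I$ for all $\gamma$ by (4). So $I$ is a strongly closed two-sided ideal of the factor $M$. It contains $c\neq0$, hence it contains $1$.

Thus $\Phi$ is a state on $\mathcal M$, invariant under every $\operatorname{Ad}u_\gamma$.

### Step 3. Finite index

Write $\Phi$ as a weak\* limit of normal states $\operatorname{Tr}(h_i\,\cdot\,)$. For each $\gamma$, the net $u_\gamma h_iu_\gamma^*-h_i$ tends to $0$ weakly in $L^1(\mathcal M,\operatorname{Tr})$. By the Hahn–Banach theorem, after passing to convex combinations we may assume that it tends to $0$ in norm for every $\gamma$.

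By the Powers–Størmer inequality, the unit vectors $h_i^{1/2}\in L^2(\mathcal M,\operatorname{Tr})$ are almost invariant under conjugation by the $u_\gamma$. By (D) there is a nonzero invariant vector $\zeta$. For small $\varepsilon>0$, the spectral projection $q=1_{[\varepsilon,\infty)}(|\zeta|)\in\mathcal M$ is nonzero, has finite trace, and commutes with every $u_\gamma$.

Let $e_\gamma=u_\gamma e_Nu_\gamma^*$, the projection onto $\overline{u_\gamma N}\subset L^2(M)$. The number
$$\kappa=\operatorname{Tr}(qe_\gamma)=\|qe_\gamma\|_2^2$$
does not depend on $\gamma$. It is positive, because the ranges of the $e_\gamma$ span a dense subspace of $L^2(M)$.

Let $z$ be the unique vector of least norm in the closed convex hull of $\{e_\gamma:\gamma\in\Gamma\}$ in $L^2(\mathcal M,\operatorname{Tr})$. As an $L^2$-limit of contractions, $z$ belongs to $\mathcal M$. It is nonzero, since $\operatorname{Tr}(qz)=\kappa$.

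Let $w$ be a unitary of $N$ or one of the $u_\gamma$. Left and right multiplication by $w$ permute the cosets $u_\delta N$, so $\operatorname{Ad}w$ and $\operatorname{Ad}(JwJ)$ permute the projections $e_\delta$. Both are $\operatorname{Tr}$-preserving automorphisms of $\mathcal M$: the first is inner, and the second sends $xe_Ny$ to $xw^*e_Nwy$ for $x,y\in M$. By uniqueness, both fix $z$.

Hence $z$ commutes with $M$ and with $JMJ=M'$. Since $M$ is a factor, $z$ is a nonzero scalar. As $z\in L^2(\mathcal M,\operatorname{Tr})$, we conclude that
$$[M:N]=\operatorname{Tr}(1)<\infty.\qquad∎$$

## 5. Remarks

1. Taking $N=\mathbb C$ gives Peterson's character rigidity theorem for $\Gamma$. Taking $M=L\Gamma$ gives the corollary in [AB] that a subfactor normalized by $\Gamma$ is trivial or of finite index.

2. No separability assumption on $M$ was used. Factoriality of $N$ served only to interpret $\operatorname{Tr}(1)$ as the Jones index. For any unital von Neumann subalgebra $N$ satisfying the other hypotheses, the proof gives $M=N\rtimes\Gamma$ or $\operatorname{Tr}(1)<\infty$.

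3. We follow the convention that simple Lie groups are connected. The proof also covers groups with $G^\circ\subset G\subset\operatorname{Aut}(\mathfrak g)$, such as $\mathrm{PGL}_4(\mathbb R)$. In Step 1, take for $P$ the normalizer in $G$ of a minimal parabolic subgroup of $G^\circ$. In Step 2, use Corollary 3 for the lattice $\Gamma\cap G^\circ$ in $G^\circ$, followed by the same ideal argument. The proof of the corollary works for any $s\in G\setminus\{e\}$, because $s$ does not centralize $G^\circ$.

## References

[AB] V. Alekseev, R. Brugger, *A rigidity result for normalized subfactors*, J. Operator Theory 86 (2021), 3–15; arXiv:1903.04895.

[AP] C. Anantharaman, S. Popa, *An introduction to $\mathrm{II}_1$ factors*, book manuscript.

[BBH] U. Bader, R. Boutonnet, C. Houdayer, *Charmenability of higher rank arithmetic groups*, Ann. H. Lebesgue 6 (2023), 297–330.

[BBHP] U. Bader, R. Boutonnet, C. Houdayer, J. Peterson, *Charmenability of arithmetic groups of product type*, Invent. Math. 229 (2022), 929–985.

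[Be] B. Bekka, *Operator-algebraic superrigidity for $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$*, Invent. Math. 169 (2007), 401–425.

[BH] R. Boutonnet, C. Houdayer, *Stationary characters on lattices of semisimple Lie groups*, Publ. Math. IHÉS 133 (2021), 1–46.

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[BMO] J. Bannon, A. Marrakchi, N. Ozawa, *Full factors and co-amenable inclusions*, Comm. Math. Phys. 378 (2020).

[CD] I. Chifan, S. Das, *Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces*, Math. Ann. 378 (2020).

[HM] R. Howe, C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979), 72–96.

[Jo] V. Jones, *Index for subfactors*, Invent. Math. 72 (1983), 1–25.

[Kn] A. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

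[KP] M. Kalantar, N. Panagopoulos, *On invariant subalgebras of group $C^*$ and von Neumann algebras*, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2108.02928.

[Ma] G. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[Pe] J. Peterson, *Character rigidity for lattices in higher-rank groups*, preprint, 2014.

[Po] S. Popa, *Correspondences*, INCREST preprint, 1986.

[Zi] R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
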